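\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\UC}{\operatorname{UC}}
\newcommand{\Claim}[1]{\par\smallskip\noindent\underline{Claim #1.}\ }
\newcommand{\claimproof}{\par\noindent\textit{Proof.} }
\newcommand{\claimend}{\hfill$\diamond$\par\smallskip}

\begin{document}

\title[Differential Weil Descent and Differential Largeness]{Short Proofs for Differential Weil Descent and Algebraic Extensions of Differentially Large Fields}
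\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems of Le\'on S\'anchez and Tressl are given short and mutually independent proofs. The differential Weil descent is obtained from the classical one by transporting an automorphism over the dual numbers. The preservation of differential largeness under algebraic extensions is obtained from Hensel's lemma, by choosing derivations on the Laurent series field in one variable. The second proof treats finite and infinite extensions together, and needs neither the differential Weil descent nor Taylor morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent In 1978, Singer showed that adjoining $\sqrt{-1}$ to a closed ordered differential field produces a differentially closed field, cf.\ \cite{Sin78a}. Le\'on S\'anchez and Tressl placed this in a general setting in \cite{LST18}. Their paper has two main theorems, later published separately in \cite{LST22} and \cite{LST24}. We reprove both. The first holds in any characteristic.

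\medskip\noindent
\textbf{Theorem A.} (see \ref{descent} and \ref{lie})
Let $(A,d)\to(B,\delta)\to(D,\partial)$ be homomorphisms of differential rings, with $B$ free of finite rank over $A$. Let $W(D)$ be the Weil descent of $D$ to $A$, with unit $W_D:D\to W(D)\otimes_AB$.
\begin{enumerate}
\item[(i)] Exactly one derivation $\partial^W$ makes $W(D)$ a differential $(A,d)$-algebra and satisfies $W_D\circ\partial=(\partial^W\otimes\delta)\circ W_D$.
\item[(ii)] The assignment $\partial\mapsto\partial^W$ respects $A$-linear combinations and Lie brackets.\footnote{If $B\neq0$, then $\partial^W$ depends on $\partial$ alone, whether or not $B\to D$ is injective. For $B=0$ the assignment has to be read as a function of $(d,\delta,\partial)$.}
\end{enumerate}

\smallskip
In \cite{LST18,LST22} one presents $D$ by differential polynomials, defines $\partial^W$ on generators, and checks that it preserves the relations. The argument closest to ours is that of Mohamed \cite[Theorem 5.5]{Moh24}, who treats rings with free operators. There a derivation is a homomorphism $R\to R[\eps]$. The universal property is applied to a twisted algebra structure, after a comparison map has been inverted by means of an associated matrix. Dual numbers and twisting are our tools as well, and Lemma \ref{formal}(ii) is essentially the automorphism case of his difference descent. The simplification is to extend scalars to $A[\eps]$ first. A derivation then becomes an \emph{automorphism}, and the comparison map has an evident inverse. No presentation, basis or matrix is needed to construct $\partial^W$.

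The second theorem is where most of the saving lies. It concerns fields of characteristic $0$ with $m$ commuting derivations. A field $K$ is \emph{large} if it is existentially closed (e.c.) in $K((t))$. A differential field $K$ is \emph{differentially large} if it is large, and is e.c.\ as a differential field in each differential field extension in which it is e.c.\ as a field.

\medskip\noindent
\textbf{Theorem B.} (see \ref{main})
If $K$ is differentially large and $L/K$ is algebraic, then $L$, with the unique extensions of the derivations of $K$, is differentially large.

\medskip
The proof in \cite{LST18} combines Theorem A, preservation of smoothness under Weil descent, characteristic sets, and the structure theorem for differential algebras of \cite{Tre02}. The proof in \cite[\S5]{LST24} combines Theorem A with characterisations of differential largeness that rest on the structure theorem and on the twisted Taylor morphism. Both proofs reduce to finite extensions in a separate step.

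Our proof works directly from the definition, which allows us to put \emph{any} commuting derivations on $K((t))$ that extend those of $K$. We embed a solution of a given system into $K'((t))$, for a finite subextension $K'$ of $L$, paying no attention to derivations. We only ensure that the coordinates of a transcendence basis, taken in a basis of $K'/K$, are algebraically independent. The derivatives of these coordinates can then be chosen freely, and we choose them so that the embedding becomes differential.

The individual tools are classical. Embedding a function field into $K((t))$ by Hensel's lemma is standard for large fields, cf.\ \cite{Pop96}. For one derivation, the device of prescribing derivatives at a generic algebraic solution occurs in \cite{Sin78b} and \cite{LST23}. Lemma \ref{finite} is a weak form of the structure theorem, proved by the usual argument with leaders, cf.\ \cite{Kol73,Pie14}. Of the descent used in \cite{Pop96} and \cite{LST18}, what remains is expansion in a basis. In particular, formula $(*)$ in the proof of \ref{main} is the one that defines $\partial^W$ on generators in \cite{LST18}.

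Sections \ref{s:classical} and \ref{s:diff} prove Theorem A, and Sections \ref{s:setup} and \ref{s:main} prove Theorem B. The definition of differential largeness given above is that of \cite{LST24}, and is one of the equivalent definitions offered in \cite{LST18}. Another uses the axioms $\UC_m$ of \cite{Tre05}. We prove that these two agree in Section \ref{s:uc}, so that Theorem B is available in either form without any result of \cite{LST18}.

\section{Classical Weil Descent and Automorphisms}\label{s:classical}

\noindent This section records two formal consequences of the universal property.

\smallskip\noindent
\textbf{Convention.} Rings are commutative with $1$, and $\Hom_R$ denotes homomorphisms of $R$-algebras. If $S$ is an $R$-algebra with structure map $\iota$, then $g:S\to S$ \textbf{lies over} $f:R\to R$ if $g\iota=\iota f$. We write $R[\eps]$ for the dual numbers over $R$, so $\eps^2=0$. Additive maps are extended $\eps$-linearly without change of notation.

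\begin{definition}\label{weil}
Let $A\to B\to D$ be ring homomorphisms. A \textbf{Weil descent} of this tower is an $A$-algebra $W$ with a $B$-algebra homomorphism $u:D\to W\otimes_AB$, such that for every $A$-algebra $C$ the map
\[
\Hom_A(W,C)\longrightarrow\Hom_B(D,C\otimes_AB),\qquad \varphi\longmapsto(\varphi\otimes\id)u
\tag{$\dagger$}
\]
is bijective.
\end{definition}

If $B$ is free of finite rank over $A$, a Weil descent exists \cite[\S7.6]{BLR90}; it is the pair $(W(D),W_D)$ of Theorem A. Until the end of Section \ref{s:diff} we fix any tower that has a Weil descent $(W,u)$.

\begin{lemma}\label{formal}
\leavevmode
\begin{enumerate}
\item[(i)] $(W[\eps],u)$ is a Weil descent of $A[\eps]\to B[\eps]\to D[\eps]$.
\item[(ii)] Let $\alpha,\beta,\gamma$ be ring automorphisms of $A,B,D$, each lying over the preceding one. Then exactly one ring endomorphism $\omega$ of $W$ lies over $\alpha$ and satisfies $(\omega\otimes\beta)u=u\gamma$.
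\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an $A[\eps]$-algebra $C$ we have $C\otimes_{A[\eps]}B[\eps]=C\otimes_AB$. Restricting homomorphisms to $W$ and to $D$ identifies the map in question with $(\dagger)$.

(ii) Let $C$ be the ring $W$ with structure map $A\xrightarrow{\alpha}A\to W$. The ring homomorphism
\[
\kappa:C\otimes_AB\longrightarrow W\otimes_AB,\qquad w\otimes b\longmapsto w\otimes\beta(b),
\]
has inverse $w\otimes b\mapsto w\otimes\beta^{-1}(b)$. The endomorphisms $\omega$ over $\alpha$ are the elements of $\Hom_A(W,C)$, and the required equation reads $(\omega\otimes\id)u=\kappa^{-1}u\gamma$. The right hand side sends $b\cdot1_D$ to $1\otimes b$, so it is a $B$-algebra homomorphism. By $(\dagger)$ there is exactly one solution $\omega$.
\end{proof}

\section{Descent of Derivations}\label{s:diff}

\noindent The derivations $\eta$ of a ring $R$ correspond, via $\eta\mapsto1+\eps\eta$, to the ring endomorphisms of $R[\eps]$ that fix $\eps$ and are the identity modulo $\eps$. Each of these is an automorphism, with inverse $1-\eps\eta$.

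Call a triple $(d,\delta,\partial)$ of derivations of $A,B,D$ \textbf{compatible} if each lies over the preceding one. If $\eta$ is a derivation over $d$ of an $A$-algebra $C$, then $\eta\otimes\delta$ denotes the derivation $c\otimes b\mapsto\eta c\otimes b+c\otimes\delta b$ of $C\otimes_AB$.

\begin{theorem}\label{descent}
For each compatible triple $(d,\delta,\partial)$, exactly one derivation $\partial^W$ of $W$ lies over $d$ and satisfies $(\partial^W\otimes\delta)u=u\partial$.
\end{theorem}

\begin{proof}
By \ref{formal}(i), we may apply \ref{formal}(ii) to the automorphisms $1+\eps d$, $1+\eps\delta$, $1+\eps\partial$. So exactly one endomorphism $\omega$ of $W[\eps]$ lies over $1+\eps d$ and satisfies
\[
\bigl(\omega\otimes(1+\eps\delta)\bigr)u=u(1+\eps\partial).
\]
It fixes $\eps$, because $1+\eps d$ does. Its reduction $\omega_0\in\Hom_A(W,W)$ satisfies $(\omega_0\otimes\id)u=u$, so $\omega_0=\id$ by $(\dagger)$. Hence $\omega$ has the form $1+\eps\eta$ for a derivation $\eta$ of $W$.

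Now for any derivation $\eta$ of $W$, the map $1+\eps\eta$ lies over $1+\eps d$ if and only if $\eta$ lies over $d$. In that case $(1+\eps\eta)\otimes(1+\eps\delta)=1+\eps(\eta\otimes\delta)$, and the displayed equation is equivalent to $(\eta\otimes\delta)u=u\partial$. This gives existence and uniqueness.
\end{proof}

As in \cite{LST18}, the rest of Theorem A comes from uniqueness.

\begin{theorem}\label{lie}
\leavevmode
\begin{enumerate}
\item[(i)] The map $(d,\delta,\partial)\mapsto\partial^W$ respects $A$-linear combinations and Lie brackets, these being formed componentwise on compatible triples.
\item[(ii)] If $B\neq0$ is free over $A$, then $\partial^W$ depends only on $\partial$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The operation $(\eta,\delta)\mapsto\eta\otimes\delta$ respects $A$-linear combinations and brackets, as one sees on the generators $w\otimes1$ and $1\otimes b$. Since $u$ and the structure maps are $A$-linear, the two conditions in \ref{descent} are preserved under both operations. Now use uniqueness.

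(ii) Let $\eta$ be the derivation attached to $(d,\delta,\partial)$, and let $(d',\delta',\partial)$ also be compatible. For $b\in B$ we have $1\otimes\delta b=u\partial(b\cdot 1_D)=1\otimes\delta'b$. The map $W\to W\otimes_AB$ is injective, so taking $b=a\cdot1_B$ gives $d(a)1_W=d'(a)1_W$. Thus $\eta$ lies over $d'$ and $\eta\otimes\delta=\eta\otimes\delta'$. So $\eta$ is also the derivation attached to $(d',\delta',\partial)$.
\end{proof}

\begin{corollary}
Let $(d,\delta,\partial)$ be compatible and let $(C,\eta)$ be a differential $(A,d)$-algebra. Then $\varphi\in\Hom_A(W,C)$ is differential if and only if $\psi=(\varphi\otimes\id)u$ is differential. Consequently, if $B$ is free of finite rank over $A$, differential scalar extension has a left adjoint, for any number of derivations.
\end{corollary}

\begin{proof}
Put $e=\eta\varphi-\varphi\partial^W$. Both $\varphi$ and $\varphi+\eps e$ belong to $\Hom_A(W,C[\eps])$. Their images under $(\dagger)$ are $\psi$ and $\psi+\eps((\eta\otimes\delta)\psi-\psi\partial)$. So $e=0$ if and only if $\psi$ is differential. For several derivations, apply this to each in turn.
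\end{proof}

\section{Field Theoretic Setup}\label{s:setup}

\noindent From here on, fields have characteristic $0$ and differential fields carry commuting derivations $\delta_1,\dots,\delta_m$. We write $K\{x\}$ for the ring of differential polynomials in $x=(x_1,\dots,x_n)$, and $K\langle a\rangle$ for the differential field generated by a tuple $a$.

A (differential) field $K$ is \textbf{e.c.}\ in a (differential) field extension $F$ if each finite set of (differential) polynomials over $K$ with a common zero in $F$ has one in $K$. Inequations may be included, since $g\neq0$ can be expressed as $gy=1$ with a new variable $y$.

\begin{reminder}\label{standard}
We use the following standard facts.
\begin{enumerate}
\item[(i)] Let $K\subseteq F\subseteq E$ be fields and let $Y$ be a transcendence basis of $F/K$. A derivation $K\to E$ has exactly one extension to a derivation $F\to E$ with arbitrarily prescribed values on $Y$, cf.\ \cite[Ch.~VIII, \S5]{Lan02}. In particular, commuting derivations extend uniquely to algebraic extensions, and the extensions commute.
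\item[(ii)] $K[[t]]$ contains an infinite set that is algebraically independent over $K$. Indeed, the uncountable ring $\mathbb Q[[t]]$ contains one over $\mathbb Q$. It stays independent over $K$, as one sees by expanding the coefficients of a relation in a $\mathbb Q$-basis of $K$.
\item[(iii)] The two usual definitions of largeness agree: $K$ is e.c.\ in $K((t))$ if and only if the $K$-points are Zariski dense in every $K$-irreducible variety with a smooth $K$-point, cf.\ \cite[Proposition 1.1]{Pop96}.
\end{enumerate}
\end{reminder}

Order the \textbf{derivatives} $\delta^\xi x_i=\delta_1^{\xi_1}\cdots\delta_m^{\xi_m}x_i$ by comparing $(\sum_k\xi_k,i,\xi_1,\dots,\xi_m)$ lexicographically. This is a well-ordering with $v<\delta_kv$, and $v'<v$ implies $\delta_kv'<\delta_kv$. For an $n$-tuple $a$ in a differential field extension of $K$, put
\[
K_v=K\bigl(v'(a):v'<v\bigr).
\]

\begin{lemma}\label{finite}
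$K\langle a\rangle=K(z,w)$ for an at most countable family $z$ that is algebraically independent over $K$, and an element $w$ that is algebraic over $K(z)$.
\end{lemma}

\begin{proof}
Call $v$ \emph{dependent} if $v(a)$ is algebraic over $K_v$. In that case let $p$ be its minimal polynomial, and let $p^{\delta_k}$ be obtained by applying $\delta_k$ to the coefficients. Then
\[
p'(v(a))\cdot(\delta_kv)(a)=-p^{\delta_k}(v(a)),\qquad p'(v(a))\neq0.
\]
The field $K_{\delta_kv}$ contains $K_v$, $\delta_k(K_v)$ and $v(a)$, so it contains $(\delta_kv)(a)$. By iteration, $v'(a)\in K_{v'}$ for every proper derivative $v'$ of $v$.

Every subset of $\mathbb N^m$ has finitely many minimal elements for the product order (Dickson's lemma). So all dependent derivatives except finitely many, say $v_1,\dots,v_s$, are proper derivatives of dependent ones. Let $z$ consist of the $v(a)$ with $v$ not dependent. By induction along the ordering, $z$ is a transcendence basis of $K\langle a\rangle/K$ and $K\langle a\rangle=K(z,v_1(a),\dots,v_s(a))$. The primitive element theorem gives $w$.
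\end{proof}

If $K'/K$ is finite with basis $b_1,\dots,b_\ell$, then expanding each coefficient of a series shows that $K'((t))=\bigoplus_jb_jK((t))$.

\begin{lemma}\label{coordinates}
Let $K'/K$ be finite. Equip $K((t))$ with any commuting derivations extending those of $K$, and extend them to $K'((t))$. If $K$ is e.c.\ in $K((t))$ as a differential field, then $K'$ is e.c.\ in $K'((t))$ as a differential field.
\end{lemma}

\begin{proof}
Substitute $x_i=\sum_jb_jx_{ij}$ into $g\in K'\{x\}$, and write the result as $\sum_jb_jg_j$, where the $g_j$ are differential polynomials over $K$. The zeros of $g$ in $K'((t))$ correspond to the common zeros of the $g_j$ in $K((t))$, and its zeros in $K'$ to their common zeros in $K$. Apply this to each member of a finite system.
\end{proof}

\section{Differential Largeness of Algebraic Extensions}\label{s:main}

\noindent We can now prove Theorem B.

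\begin{theorem}\label{main}
Let $K$ be differentially large and let $L/K$ be algebraic. Then $L$ is differentially large.
\end{theorem}

\begin{proof}
That $L$ is large is \cite[Proposition 1.2]{Pop96}. To recall the reason, the finite subextensions are large by \ref{coordinates} with $m=0$. An irreducible variety over $L$ and a smooth $L$-point on it are defined over one of these, so \ref{standard}(iii) applies.

Let $F$ be a differential field extension of $L$ in which $L$ is e.c.\ as a field. Let $\Sigma\subseteq L\{x\}$ be a finite set with a zero $a\in F^n$. We have to find a zero in $L^n$.

Write $K\langle a\rangle=K(z,w)$ as in \ref{finite}, with $z=(z_i)_{i\in I}$. As $L/K$ is algebraic, $z$ is algebraically independent over $L$. Clearing denominators in the minimal polynomial of $w$ over $L(z)$, we get $f\in L[Z,T]$, where $Z=(Z_i)_{i\in I}$, such that $f(z,T)$ is irreducible over $L(z)$ and $f(z,w)=0\neq\frac{\partial f}{\partial T}(z,w)$. Since $L$ is e.c.\ in $F$ as a field, there are $c_i,e\in L$ with
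\[
f(c,e)=0\neq\frac{\partial f}{\partial T}(c,e).
\]
Only finitely many $Z_i$ occur in $f$, and for the others we take $c_i=0$. Hence some finite subextension $K'$ of $L/K$ contains $e$, all $c_i$, and the coefficients of $f$ and $\Sigma$. Put $F'=K'\langle a\rangle=K'(z,w)$, and let $b_1,\dots,b_\ell$ be a basis of $K'/K$.

By \ref{standard}(ii) there are $y_{ij}\in K[[t]]$, for $i\in I$ and $1\leq j\leq\ell$, that are algebraically independent over $K$. After adding elements of $K$ to them, we may assume that
\[
\tilde z_i:=\sum_jb_jy_{ij}\in K'[[t]]
\]
has constant term $c_i$.

\Claim{1} There is a $K'$-embedding of fields $F'\to K'((t))$ with $z_i\mapsto\tilde z_i$.
\claimproof The $y_{ij}$ are algebraically independent over $K'$. So are the $\tilde z_i$, being nonzero linear forms in disjoint sets of them. Thus $z\mapsto\tilde z$ embeds $K'(z)$. Modulo $t$, the polynomial $f(\tilde z,T)$ has the simple root $e$, so by Hensel's lemma it has a root in $K'[[t]]$. As $f(z,T)$ is irreducible over $K'(z)$, we may send $w$ to this root.\claimend

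We identify $F'$ with its image, so $z_i=\sum_jb_jy_{ij}$. We keep writing $\delta_k$ for the derivations of $F'$.

\Claim{2} There are commuting derivations $\partial_1,\dots,\partial_m$ of $K((t))$ whose extensions to $K'((t))$ restrict to $\delta_1,\dots,\delta_m$ on $F'$.
\claimproof Enlarge the set of all $y_{ij}$ to a transcendence basis $Y$ of $K((t))/K$. Using \ref{standard}(i), let $\partial_k$ agree with $\delta_k$ on $K$, vanish on the added elements of $Y$, and take the values $\partial_ky_{ij}\in K((t))$ determined by
\[
\sum_jb_j\,\partial_ky_{ij}=\delta_kz_i-\sum_j(\delta_kb_j)\,y_{ij}.
\tag{$*$}
\]
This makes sense because the $b_j$ are a basis of $K'((t))$ over $K((t))$. Extend $\partial_k$ to $K'((t))$. It agrees with $\delta_k$ on $K'$, since $K'/K$ is algebraic. So $(*)$ says that $\partial_kz_i=\delta_kz_i$, and by \ref{standard}(i) we get $\partial_k=\delta_k$ on $F'$.

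It follows that each commutator $\eta=[\partial_h,\partial_k]$ vanishes on $F'$. Hence
\[
0=\eta z_i=\sum_jb_j\,\eta y_{ij}\qquad\text{with }\eta y_{ij}\in K((t)),
\]
and so all $\eta y_{ij}$ are $0$. The derivation $\eta$ also vanishes on $K$ and on the rest of $Y$. Therefore $\eta=0$.\claimend

Since $K$ is large, it is e.c.\ in $K((t))$ as a field. By differential largeness it is e.c.\ in the differential field $(K((t)),\partial_1,\dots,\partial_m)$. By Claim 2, $a$ is a zero of $\Sigma$ in $K'((t))$. So by \ref{coordinates}, $\Sigma$ has a zero in $K'\subseteq L$.
\end{proof}

\begin{corollary}
If $K$ is differentially large, then $K^{\mathrm{alg}}$ is differentially closed.
\end{corollary}

\begin{proof}
By the Nullstellensatz, $K^{\mathrm{alg}}$ is e.c.\ as a field in every field extension. By \ref{main} it is then e.c.\ in every differential field extension.
\end{proof}

\section{Comparison with the Uniform Companion Axioms}\label{s:uc}

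\noindent This last section only reconciles the two definitions of differential largeness, and nothing above depends on it. The equivalence and the plan of its proof are from \cite[\S\S4--5]{LST18}.

Let $\Lambda$ be a characteristic set of a prime differential ideal $P\subseteq K\{x\}$, for the ordering of Section \ref{s:setup}. Let $H$ be the product of the initials and separants of $\Lambda$. We need the following form of Ritt's reduction theorem.

\begin{fact}\label{ritt}
\textup{\cite[Ch.~I, \S\S9--10]{Kol73}} We have $H\notin P$. If $g\in P$ involves only derivatives $\leq v$, then for some $N$ the product $H^Ng$ lies in the ideal generated by those $\delta^\xi f$, $f\in\Lambda$, that involve only derivatives $\leq v$.
\end{fact}

Let $r$ bound the orders of the elements of $\Lambda$. Regard the derivatives of order $\leq r$ as coordinates of an affine space. Let $X_r$ be the locally closed set defined there by $H\neq0$ and the vanishing of all $\delta^\xi f$, $f\in\Lambda$, of order $\leq r$.

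\begin{definition}
(\cite{Tre05}, as formulated in \cite{LST18}.) $K$ is a model of $\UC_m$ if for all such $\Lambda$ and $r$, whenever $X_r$ has a smooth $K$-point, the differential system $\Lambda=0$, $H\neq0$ has a solution in $K^n$.
\end{definition}

\begin{proposition}
A differential field $K$ that is large as a field is differentially large if and only if it is a model of $\UC_m$.
\end{proposition}

\begin{proof}
Given $P,\Lambda,r$ as above, let $a$ be the image of $x$ in the fraction field of $K\{x\}/P$.

\Claim{1} $X_r$ is $K$-irreducible, and $K\langle a\rangle$ is a purely transcendental extension of its function field $K(X_r)$.
\claimproof The elements of $P$ of order $\leq r$ form a prime ideal in the coordinate ring of the affine space. By \ref{ritt}, $X_r$ is the nonempty open subset $H\neq0$ of the variety of this ideal. So $X_r$ is $K$-irreducible, and $K(X_r)$ is generated over $K$ by the $v(a)$ with $v$ of order $\leq r$.

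Let $v$ have order $>r$. It suffices to show that $v(a)$ either lies in $K_v$ or is transcendental over it. Suppose first that $v$ is the highest derivative in some $\delta^\xi f$ with $f\in\Lambda$. Then $\xi\neq0$, so $\delta^\xi f$ is linear in $v$, and the coefficient of $v$ is the separant of $f$. Hence $v(a)\in K_v$.

Otherwise, take any $g=\sum_kg_kv^k\in P$, where the $g_k$ involve only derivatives $<v$. By \ref{ritt}, some $H^Ng$ lies in an ideal generated by elements of $P$ that do not involve $v$. Comparing coefficients of $v^k$ gives $H^Ng_k\in P$, so all $g_k(a)$ are $0$. Hence $v(a)$ is transcendental over $K_v$.\claimend

Suppose $K$ is differentially large and $X_r$ has a smooth $K$-point. By \ref{standard}(iii) its $K$-points are dense, so $K$ is e.c.\ in $K(X_r)$. An infinite field is e.c.\ in its purely transcendental extensions. So by Claim 1, $K$ is e.c.\ in $K\langle a\rangle$ as a field, and hence as a differential field. The system $\Lambda=0$, $H\neq0$ is solved by $a$, and therefore has a solution in $K^n$.

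Conversely, let $K$ be a model of $\UC_m$ that is e.c.\ as a field in a differential field extension $F$. Let $a\in F^n$ be a zero of a finite set $\Sigma\subseteq K\{x\}$. Let $P$ be the differential vanishing ideal of $a$ over $K$, and choose $\Lambda$ and $r$ for $P$. The generic point of $X_r$ is smooth and has coordinates in $F$, so $X_r$ has a smooth $K$-point. Thus $\Lambda=0$, $H\neq0$ has a solution in $K^n$. By \ref{ritt} this solution is a zero of $P$, and so of $\Sigma$.
\end{proof}

\end{document}
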